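\documentclass[reqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\U{\mathbb U}
\def\D{\mathbb D}
\def\M{\mathbb M}
\def\GL{\mathbb{GL}}
\def\B{\mathbf B^N_{s,\tau}}
\def\G{\mathscr G_{s,\tau}}
\def\E{\mathcal E_N}
\def\V{\mathcal V}
\def\OO{\mathcal O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}

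\begin{document}

\title{The Large-$N$ Segal--Bargmann Transform on $\U_N$\\ Beyond Polynomials: the Threshold $\sqrt N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Driver, Hall and Kemp proved that the Segal--Bargmann transform on $\U_N$, applied to a fixed Laurent polynomial, differs from the free transform by $O(1/N^2)$ in squared $L^2$-norm. We bound this squared error by $\sum_k(e^{Ck^2/N}-1)^2|\hat f(k)|^2$, with $C$ independent of both $N$ and $f$, for every admissible complex time. We also compute its exact asymptotics for monomials of growing degree $k=O(\sqrt N)$. It follows that the convergence is uniform in degrees up to $K_N$ if and only if $K_N=o(\sqrt N)$, and that it extends to every $f\in L^2$ of the circle, with a Fourier cutoff $K_N\to\infty$ in the free transform, if and only if $K_N=O(\sqrt N)$. Without a cutoff, the rate $O(1/N^2)$ holds for all holomorphic functions on $\C^*$ for which the statement is meaningful. Off a set of exponentially small measure, it holds for all real-analytic $f$.
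\end{abstract}

\tableofcontents

\section{Introduction}

On a compact Lie group, the heat flow turns any square-integrable function into one that extends holomorphically to the complexified group. Hall \cite{Hall} showed that this operation, the \emph{Segal--Bargmann transform}, is unitary with respect to suitable heat kernel measures. For the unitary groups $\U_N$, Biane \cite{Biane} constructed a candidate for its large-$N$ limit, acting on functions of a single variable. Convergence to this limit was proved by C\'ebron \cite{Cebron} and by Driver, Hall and Kemp \cite{DHK}, for one Laurent polynomial at a time.

The transform on $\U_N$, however, can be applied to $U\mapsto f(U)$ for every square-integrable $f$ on the circle. In this paper we determine how the error in the limit theorem depends on the degree, and we use the answer to extend the theorem to all such $f$.

\subsection{Definitions and Main Theorems}

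We use the normalizations of \cite{DHK}. Thus $\M_N$ is the algebra of complex $N\times N$ matrices, $\GL_N$ is its group of units, and $\tr=\frac1N\Tr$. Let $\beta_N$ be an orthonormal basis of $\mathfrak u_N$ for the inner product $N\Tr(XY^*)$, and write $\partial_X$ for the left-invariant vector field generated by $X$. The Laplacian on $\U_N$ is $\Delta=\sum_{X\in\beta_N}\partial_X^2$, and $\rho^N_s$ is the heat kernel measure of $e^{s\Delta/2}$ at the identity.

Throughout, we fix
\[ s>0,\qquad \tau\in\C,\qquad |\tau-s|<s. \]
For real $\tau=t$ this is the range $s>t/2>0$ of \cite{DHK}. Unless otherwise stated, $C$ and $c$ denote positive constants that depend only on $s$ and $\tau$. Let $\mu^N_{s,\tau}$ be the heat kernel measure on $\GL_N$ of $e^{A/2}$, where
\begin{equation}\label{e.A}
A=\sum_{X\in\beta_N}\Big[\big(s-\tfrac12\re\tau\big)\partial_X^2+\tfrac12(\re\tau)\,\partial_{iX}^2-(\im\tau)\,\partial_X\partial_{iX}\Big].
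\end{equation}

\begin{notation}
For $\M_N$-valued functions, put
\[ \|\Phi\|_\rho^2=\int_{\U_N}\tr(\Phi\Phi^*)\,d\rho_s^N,\qquad \|\Phi\|_\mu^2=\int_{\GL_N}\tr(\Phi\Phi^*)\,d\mu^N_{s,\tau}. \]
The unit disc is $\D$, and the unit circle $\U$ carries normalized arc length $du$. A function $f\in L^2(\U)$ has norm $\|f\|_2$, Fourier coefficients $\hat f(k)$, partial sums $S_Kf=\sum_{|k|\le K}\hat f(k)u^k$, and Sobolev norms $\|f\|_{H^\alpha}^2=\sum_k(1+k^2)^\alpha|\hat f(k)|^2$. We write $f_N$ for the matrix function $Z\mapsto f(Z)$ given by functional calculus.
\end{notation}

The transform $\B$ applies $e^{\tau\Delta/2}$ to each entry of a matrix-valued function and continues the result holomorphically to $\GL_N$. By \cite[Theorem 1.6]{DHK2} (see \cite{DH} for real $\tau$), it is a unitary map from $L^2(\rho_s^N;\M_N)$ onto the holomorphic subspace of $L^2(\mu^N_{s,\tau};\M_N)$.

Let $\nu_s^N$ be the mean eigenvalue distribution of $\rho_s^N$. It converges weakly to the law $\nu_s$ of free unitary Brownian motion, which is invariant under complex conjugation. For $w\in\D$ set
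\[ \kappa(w)=\int_\U\frac{1+wu}{1-wu}\,\nu_s(du),\qquad \chi(w)=\frac{\kappa(w)-1}{\kappa(w)+1}\in\D. \]
Biane's description of $\nu_s$ (\cite{Biane}; see also \cite[Section 5.4]{DHK}) is the identity
\begin{equation}\label{e.Biane}
\chi(w)\,e^{s\kappa(w)/2}=w,\qquad w\in\D.
\end{equation}

\begin{definition}\label{d.G}
For $r\in\C$, let
\begin{equation}\label{e.omega}
\omega_r(w)=we^{-r\kappa(w)/2},\qquad h_r(w)=\frac{\omega_r(w)}{w\,\omega_r'(w)}=\frac1{1-\frac r2w\kappa'(w)}.
\end{equation}
Define Laurent polynomials $F_k$ by
\begin{equation}\label{e.F}
\sum_{k\ge0}F_k(z)w^k=\frac1{1-\omega_\tau(w)z},\qquad F_{-k}(z)=F_k(z^{-1}).
\end{equation}
The \textbf{free unitary Segal--Bargmann transform} is $\G f=\sum_k\hat f(k)F_k$.
\end{definition}

For real $\tau$ this is the operator of \cite{DHK}: put $z=\chi(w)$ in the generating function of \cite[Theorem 1.17]{DHK} and apply $\G$ to both sides. For complex $\tau$ it is the analytic continuation in $\tau$, studied in \cite{Chan}. The main theorem of \cite{DHK}, Theorem 1.11 there, states for real $\tau$ that each Laurent polynomial $f$ satisfies
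\begin{equation}\label{e.DHK}
\|\B f_N-[\G f]_N\|_\mu^2=O(N^{-2}),\qquad
\|(\B)^{-1}f_N-[\G^{-1}f]_N\|_\rho^2=O(N^{-2}),
\end{equation}
with unspecified constants depending on $f$. Our main theorem is uniform in $f$.

\begin{theorem}\label{t.main}
There is a constant $C_0=C_0(s,\tau)\ge1$ such that, for every $N\ge1$ and every Laurent polynomial $f$,
\begin{equation}\label{e.main}
\|\B f_N-[\G f]_N\|_\mu^2\le\sum_{k\in\Z}\big(e^{C_0k^2/N}-1\big)^2\,|\hat f(k)|^2.
\end{equation}
\end{theorem}

The proof is in Section \ref{s.main}. By unitarity, (\ref{e.main}) also bounds the error of the inverse transform at $\G f$. The next theorem shows that $k^2/N$ is the correct parameter. The function $h_\tau$ in its statement is bounded on $\D$, and continues across $\U$ except at two points at most (Lemma \ref{l.chi}).

\begin{theorem}\label{t.cross}
For $\lambda>0$, let
\begin{equation}\label{e.Theta}
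\Theta(\lambda)=\int_\U\int_{-1/2}^{1/2}\big|e^{\lambda y\tau h_\tau(u)}-1\big|^2\,dy\,\nu_s(du).
\end{equation}
If $k=k_N$ satisfies $|k|\to\infty$ and $k=O(\sqrt N)$, then
\begin{equation}\label{e.cross}
\|\B[u^k]_N-[F_k]_N\|_\mu^2=(1+o(1))\,\Theta(k^2/N).
\end{equation}
The function $\Theta$ is continuous and strictly positive, and it grows exponentially as $\lambda\to\infty$. As $\lambda\to0$, we have $\Theta(\lambda)\sim\frac{\lambda^2}{12}\int|\tau h_\tau|^2\,d\nu_s$.
\end{theorem}

Theorem \ref{t.cross} is proved in Section \ref{s.cross}.

For fixed $N$, the density of $\rho_s^N$ is bounded above and below by positive constants. Hence $\|f_N\|_\rho<\infty$ exactly when $f\in L^2(\U)$. The following theorem therefore covers the whole functional calculus subspace of \cite[Section 2.1]{DHK}. For general $f$ the series $\sum\hat f(k)F_k(Z)$ need not converge, so it must be cut off. No cutoff is applied to $\B f_N$.

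\begin{theorem}\label{t.L2}
Let $K_N\to\infty$.
\begin{enumerate}
\item[(1)] The limit
\[ \lim_{N\to\infty}\|\B f_N-[\G S_{K_N}f]_N\|_\mu=0 \]
holds for every $f\in L^2(\U)$ if and only if $K_N=O(\sqrt N)$.
\item[(2)] The same limit holds uniformly over $\{f: f=S_{K_N}f,\ \|f\|_2\le1\}$ if and only if $K_N=o(\sqrt N)$.
\item[(3)] For $0\le\alpha\le2$, $f\in H^\alpha(\U)$ and $N\ge1$,
\[ \|\B f_N-[\G S_{\sqrt N}f]_N\|_\mu^2\le CN^{-\alpha}\|f\|_{H^\alpha}^2. \]
No choice of cutoff allows $CN^{-\alpha}$ to be replaced by $o(N^{-\alpha})$.
\end{enumerate}
\end{theorem}

For analytic functions the cutoff can be removed. Let $\mathscr A$ be the space of holomorphic functions on $\C^*$ whose Laurent coefficients are $O(e^{-\varepsilon k^2})$ for some $\varepsilon>0$.

\begin{theorem}\label{t.entire}
The map $\G$ is a bijection of $\mathscr A$, and both estimates in (\ref{e.DHK}) hold for every $f\in\mathscr A$. If $F$ is holomorphic on $\C^*$ and $F\notin\mathscr A$, then $\|F_N\|_\mu=\infty$ for every $N$.
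\end{theorem}

If $f$ is only real-analytic on $\U$, then $\G f$ may be defined on just a part of $\C^*$, and we must show that the spectrum of the matrix lies there. For $0<\varepsilon\le1$, define the open set
\[ \Sigma_\varepsilon=\{z\in\C^*:\ \omega_\tau(w)\notin\{z,z^{-1}\}\text{ whenever }|w|\le e^{-\varepsilon}\}. \]

\begin{theorem}\label{t.analytic}
For $N\ge1$ and $0<\varepsilon\le1$, there is a set $\Omega_{N,\varepsilon}\subset\GL_N$ of matrices with spectrum in $\Sigma_\varepsilon$ such that
\begin{equation}\label{e.outlier}
\mu^N_{s,\tau}(\GL_N\setminus\Omega_{N,\varepsilon})\le CN^3e^{-cN\varepsilon^2},
\end{equation}
and with the following property. If $\varepsilon$ is fixed and $\hat f(k)=O(e^{-2\varepsilon|k|})$, then the series $\G f$ converges locally uniformly on $\Sigma_\varepsilon$, and
\[ \big\|\mathbf 1_{\Omega_{N,\varepsilon}}\big(\B f_N-[\G f]_N\big)\big\|_\mu^2=O(N^{-2}). \]
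\end{theorem}

Theorems \ref{t.L2}--\ref{t.analytic} are proved in Section \ref{s.beyond}.

\subsection{An Intertwining Formula in Two Variables}

The proof of (\ref{e.DHK}) lifts $\Delta$ to the algebra of all trace polynomials, which has infinitely many generators. We use a much smaller invariant space, spanned by the Taylor coefficients in $(a,b)$ of
\begin{equation}\label{e.Psi}
\Psi(a,b;U)=R(a,b;U)\,U(I-aU)^{-1}(I-bU)^{-1},\qquad R(a,b;U)=\frac{\det(I-aU)}{\det(I-bU)}.
\end{equation}
It contains every positive power of $U$, since $\Psi(w,w;U)=\partial_w(I-wU)^{-1}$. Write $\theta_z=z\partial_z$ and $\vartheta_z=\theta_z+\frac12$, and let
\begin{equation}\label{e.H}
H=\frac1N\Big[\big(\vartheta_b+\tfrac N2\big)^2-\big(\vartheta_a-\tfrac N2\big)^2\Big]=\vartheta_a+\vartheta_b+\frac1N(\vartheta_b^2-\vartheta_a^2).
\end{equation}

\begin{theorem}[Intertwining Formulas]\label{t.intertwine}
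We have $\Delta\Psi=-H\Psi$. Moreover, let $J_r$ be the weighted change of variables and $L_r$ the $N$-independent second order operator of Definition \ref{d.J}. Then, for $r\in\C$,
\begin{equation}\label{e.intertwine}
J_re^{rH/2}=T_rJ_0,\qquad\text{where}\qquad \partial_rT_r=\frac1{2N}L_rT_r,\quad T_0=1.
\end{equation}
\end{theorem}

The proof is in Section \ref{s.intertwine}. The operator $J_\tau$ accounts for the free transform, and $T_\tau-1$ for the error. The condition $|\tau-s|<s$ ensures that $L_r$ has size $k^2$ in degree $k$ for $r\in[0,\tau]$. This is the source of the factor $e^{C_0k^2/N}-1$.

\subsection{History and Discussion}

The closest earlier results are (\ref{e.DHK}) and C\'ebron's theorem \cite{Cebron}, which treats $\tau=s$. Ho \cite{Ho} found an integral kernel for the two-parameter free transform. Chan \cite{Chan} proved (\ref{e.DHK}) in complex time for the special orthogonal, special unitary and symplectic groups. The convergence theorems in \cite{Cebron,Chan,DHK} concern a fixed Laurent polynomial, and we know of no earlier estimate that identifies the dependence on the degree.

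Several of our tools have precedents. Proposition \ref{p.kernel} is a case of the kernel identities for deformed Calogero--Moser--Sutherland operators; see \cite{Hallnas}. We include a proof in our normalization. Differential equations for averages of products and ratios of characteristic polynomials are used in \cite{BH,Grela,HHheat}. The moment formula (\ref{e.moment}) is a form of one due to Onofri and to Andrews and Onofri; see \cite{FKLZ} for its history and asymptotics. The curves $r\mapsto\omega_r(w)$ are, up to parametrization, the characteristics of \cite[Section 5.4]{DHK}. The parameter $k^2/N$ is familiar from traces of powers of a complex Gaussian matrix \cite{KPSS}. The new steps are the exact formula for the error in Proposition \ref{p.gram} and its analysis in Section \ref{s.limits}.

The map $\omega_\tau$ also describes the support of the Brown measure of free multiplicative Brownian motion \cite{HHbrown,HK}. Strong convergence \cite{BCC} excludes eigenvalues at a fixed distance from the limiting spectrum, which is studied in \cite{HHspec}. Estimate (\ref{e.outlier}) complements this, since it remains effective when $\varepsilon$ is a large multiple of $\sqrt{(\log N)/N}$.

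\begin{remark}
Our lower bounds come from degrees $k=O(\sqrt N)$, which suffices for all the equivalences in Theorem \ref{t.L2}. We do not prove a lower bound of the form $e^{ck^2/N}$ for all larger $k$. The optimality statements concern $\G$ and its Fourier cutoffs; other $N$-dependent approximations are not considered.
\end{remark}

\section{The Laplacian on Ratios of Characteristic Polynomials}

In this section we show that $\Delta$ acts on one or two ratios $R$ through differential operators in the spectral parameters. As a first application, we bound the density of $\nu_s^N$ uniformly in $N$.

\subsection{A Kernel Identity}

We use the magic formulas of \cite[Proposition 3.1]{DHK}: for $A,B\in\M_N$,
\begin{equation}\label{e.magic}
\sum_{X\in\beta_N}XAX=-\tr(A)I,\qquad \sum_{X\in\beta_N}\Tr(XA)\Tr(XB)=-\tr(AB).
\end{equation}

\begin{proposition}\label{p.kernel}
Let $z_1,\dots,z_{2d}\in\C\setminus\U$ be distinct, and let $\sigma_i=\pm1$ satisfy $\sum_i\sigma_i=0$. Put
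\[ P=\prod_i\det(I-z_iU)^{-\sigma_i},\qquad \mathcal C=\prod_{i<j}(z_i-z_j)^{\sigma_i\sigma_j}. \]
Then
\begin{equation}\label{e.kernel}
-\Delta(\mathcal CP)=\frac1N\sum_i\sigma_i\big(\vartheta_{z_i}+\tfrac N2\sigma_i\big)^2(\mathcal CP).
\end{equation}
\end{proposition}

\begin{proof}
Write $\theta_i=\theta_{z_i}$, and set
\[ A_i=z_iU(I-z_iU)^{-1},\quad \gamma_i=\tr A_i+\tfrac12,\quad c_{ij}=\frac{z_i+z_j}{2(z_i-z_j)},\quad \ell_i=\sum_{j\ne i}\sigma_i\sigma_jc_{ij}. \]
We have $P^{-1}\partial_XP=\sum_i\sigma_i\Tr(XA_i)$ and $\partial_XA_i=A_iX(I+A_i)$. By (\ref{e.magic}),
\[ -P^{-1}\Delta P=N\sum_i\sigma_i\big(\gamma_i^2-\tfrac14\big)+\sum_{i,j}\sigma_i\sigma_j\tr(A_iA_j). \]
Now $\tr A_i^2=\theta_i\gamma_i-\tr A_i$. For $i\ne j$, the identity $(z_i-z_j)A_iA_j=z_jA_i-z_iA_j$ gives
\[ \tr(A_iA_j)=c_{ij}(\gamma_i-\gamma_j)-\tfrac12(\tr A_i+\tr A_j). \]
Since $\sum\sigma_i=0$, we obtain
\begin{equation}\label{e.k1}
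-P^{-1}\Delta P=\sum_i\big(N\sigma_i\gamma_i^2+\theta_i\gamma_i+2\ell_i\gamma_i\big).
\end{equation}

On the other hand, $\vartheta_{z_i}\mathcal C=\ell_i\mathcal C$, and so $(\vartheta_{z_i}+\frac N2\sigma_i)(\mathcal CP)=(N\sigma_i\gamma_i+\ell_i)\mathcal CP$. Applying this operator a second time, we find that the right side of (\ref{e.kernel}), divided by $\mathcal CP$, equals (\ref{e.k1}) plus
\[ \frac1N\sum_i\sigma_i(\ell_i^2+\theta_i\ell_i)=\frac1{N\mathcal C}\sum_i\sigma_i\vartheta_{z_i}^2\mathcal C. \]
Up to sign, $\mathcal C$ is the Cauchy determinant $\det[(z_i-z_j)^{-1}]$, with rows indexed by $\sigma_i=1$ and columns by $\sigma_j=-1$. Each term of this determinant is annihilated by $\sum\sigma_i\vartheta_{z_i}^2$, because $(\vartheta_a+\vartheta_b)(b-a)^{-1}=0$. The extra term therefore vanishes.
\end{proof}

\begin{notation}\label{n.tilde}
Let $\delta=b-a$. We use a second pair of variables $(\tilde a,\tilde b)$. A tilde on a function or operator indicates that it is taken in this pair, with $U$ replaced by $U^{-1}$. For example, $\wt\Psi=\Psi(\tilde a,\tilde b;U^{-1})$. Set
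\[ G=\frac1{(1-a\tilde a)(1-b\tilde b)},\qquad q=\delta\tilde\delta G. \]
Since $(1-a\tilde b)(1-\tilde ab)-(1-a\tilde a)(1-b\tilde b)=\delta\tilde\delta$, we may define $W$ by either expression in
\begin{equation}\label{e.W}
W=\frac{R\wt R}{\delta\tilde\delta\,(1+q)}=R\wt R\left(\frac1{\delta\tilde\delta}-\frac1{(1-a\tilde b)(1-\tilde ab)}\right).
\end{equation}
\end{notation}

\begin{corollary}\label{c.ratio}
The following identities hold:
\begin{gather}
\Delta(R/\delta)=-H(R/\delta),\qquad \Delta\Psi=-H\Psi,\qquad \Delta W=-(H+\wt H)W,\label{e.heat}\\
2\tr(\Psi\wt\Psi)=[H+\wt H,q]\,W.\label{e.carre}
\end{gather}
Here $[\,\cdot\,,q]$ is the commutator with multiplication by $q$.
\end{corollary}

\begin{proof}
The first identity is Proposition \ref{p.kernel} with $d=1$. The second follows from it, because $\partial_X(R/\delta)=\Tr(X\Psi)$, the operators $\partial_X$ and $\Delta$ commute, and $\mathfrak u_N$ spans $\M_N$ over $\C$.

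For the third, take $z=(a,b,1/\tilde a,1/\tilde b)$ and $\sigma=(-1,1,-1,1)$. Then $\mathcal CP=-\tilde a^{1-N}\tilde b^{1+N}W$. Moving $\vartheta_{z_3}-\frac N2$ and $\vartheta_{z_4}+\frac N2$ past this monomial turns them into $-(\vartheta_{\tilde a}-\frac N2)$ and $-(\vartheta_{\tilde b}+\frac N2)$, as required.

Finally, $\partial_X(\wt R/\tilde\delta)=-\Tr(X\wt\Psi)$. Apply the product rule and (\ref{e.magic}) to $(1+q)W=(R/\delta)(\wt R/\tilde\delta)$. The result is
\[ -(1+q)(H+\wt H)W=-(H+\wt H)\big((1+q)W\big)+2\tr(\Psi\wt\Psi), \]
which is (\ref{e.carre}).
\end{proof}

We exponentiate these identities in the space of formal series
\[ \V=\C\,\delta^{-1}\oplus\C[[a,b]]. \]
Every operator that we use on $\V$ preserves, for each $d\ge0$, the subspace of power series with no terms of degree less than $d$. The quotients by these subspaces are finite dimensional. Exponentials, linear differential equations and infinite sums of operators are understood in these quotients, that is, coefficient by coefficient. The same convention applies to the completed tensor product of two copies of $\V$. We have $R/\delta\in\V$, since $R=1$ when $a=b$, and $W$ lies in the tensor product by (\ref{e.W}). Integrating (\ref{e.heat}) against the heat kernel gives
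\begin{equation}\label{e.means}
\int\frac R\delta\,d\rho_s^N=e^{-sH/2}\Big(\frac R\delta\Big|_{U=I}\Big),\qquad
\int W\,d\rho_s^N=e^{-s(H+\wt H)/2}\big(W|_{U=I}\big).
\end{equation}

\subsection{A Uniform Bound on the Eigenvalue Density}

\begin{lemma}\label{l.density}
For all $N,k\ge1$, we have $|\int u^k\,\nu_s^N(du)|\le Ck^{-4/3}$. Consequently, $\|f_N\|_\rho\le C\|f\|_2$ for all $N$ and all $f\in L^2(\U)$.
\end{lemma}

\begin{proof}
Put $t=sk/(2N)$. The homogeneous part of $R/\delta$ of degree $k-1$ takes the value $\Tr U^k$ at $a=b=1$. On homogeneous polynomials $\phi$ of that degree, $H=k+\frac kN(\theta_b-\theta_a)$, so $(e^{-sH/2}\phi)(a,b)=e^{-Nt}\phi(e^ta,e^{-t}b)$. Hence (\ref{e.means}) gives
\begin{equation}\label{e.moment}
\int u^k\,\nu_s^N(du)=-\frac1{2N\sinh t}\int_\U\left(\frac{e^{-t}-u}{1-e^{-t}u}\right)^Nu^{-k}\,du.
\end{equation}
With $u=e^{ix}$, the integrand on the right is $e^{i\psi(x)}$ for a real function $\psi$, where
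\[ \psi'(x)=\frac{N\sinh t}{\cosh t-\cos x}-k,\qquad |\psi''(x)|\ge M|\sin x|,\qquad M=\frac{N\sinh t}{(1+\cosh t)^2}. \]
Van der Corput's lemma bounds the integral of $e^{i\psi}$ over an interval on which $|\psi''|\ge\lambda$ by an absolute constant times $\lambda^{-1/2}$. Apply it on the two intervals where $|\sin x|\ge M^{-1/3}$, and estimate the rest trivially. This bounds the integral by $CM^{-1/3}$, a bound which is trivial if $M\le1$. Thus the modulus of (\ref{e.moment}) is at most
\[ C(N\sinh t)^{-4/3}(1+\cosh t)^{2/3}=C\big(N^2(\cosh t-1)\big)^{-2/3}\le Ck^{-4/3}. \]
The Fourier coefficients of $\nu_s^N$ are therefore absolutely summable, uniformly in $N$, so its density is at most $C$. The last claim follows from $\|f_N\|_\rho^2=\int|f|^2\,d\nu_s^N$.
\end{proof}

\section{An Exact Formula for the Error}

For a Laurent polynomial $f$, define a function on $\U_N$ by
\begin{equation}\label{e.E}
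\E f=(\B)^{-1}[\G f]_N-f_N=e^{-\tau\Delta/2}[\G f]_N-f_N.
\end{equation}
The backward heat operator is applied here to a finite sum of eigenfunctions. By unitarity, the left side of (\ref{e.main}) is $\|\E f\|_\rho^2$. We have $\E1=0$. Since inversion preserves $\Delta$, we also have $(\E u^{-k})(U)=(\E u^k)(U^{-1})$. As inversion preserves $\rho_s^N$ too, it suffices to study positive powers. This section computes the Gram matrix of the functions $\E u^k$, $k\ge1$.

\begin{example}
From (\ref{e.F}), $F_1(z)=e^{-\tau/2}z$ and $F_2(z)=e^{-\tau}z^2-\tau e^{-(s+\tau)/2}z$. Thus $\E u=0$, and the formula in \cite{DHK} for the heat flow of $U^2$ gives
\[ \E u^2=\big(\cosh(\tau/N)-1\big)U^2+\big(N\sinh(\tau/N)\tr U-\tau e^{-s/2}\big)U. \]
The leading term is produced by the fluctuation of $\tr U$ about its mean $e^{-s/2}$.
\end{example}

\subsection{Bounds Along the Characteristics}

Put $g=(\kappa-1)/2=\chi/(1-\chi)$, so that $h_r=1/(1-r\,\theta g)$, where $\theta g=wg'(w)$. By (\ref{e.Biane}), $\omega_s=\chi$. Let $\mathcal I$ be the union of the segments $[0,\tau]$, $[0,\bar\tau]$ and $[0,s]$.

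\begin{lemma}\label{l.chi}
\begin{enumerate}
\item[(1)] The function $\chi$ is univalent on $\D$, the function $\kappa$ is bounded, and $|\kappa'(w)|\le C(1-|w|)^{-2/3}$. Both functions extend continuously to $\overline\D$, and $\nu_s(du)=\re\kappa(u)\,du$. Outside a set $\mathcal Z\subset\U$ of at most two points, they continue holomorphically across $\U$, with $\chi'\ne0$.
\item[(2)] We have $|h_r|\le C$ on $\overline\D\setminus\mathcal Z$ for all $r\in\mathcal I$. Moreover, $\re(\tau h_\tau)>0$ on that set.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{e.Biane}), the function $\phi(x)=x\exp(\frac s2\frac{1+x}{1-x})$ is a left inverse of $\chi$, so $\chi$ is univalent. Let $x=\chi(w)\ne0$ and $y=x/(1-x)^2$. The inequality $|\phi(x)|<1$ reads $\frac s2\frac{1-|x|^2}{|1-x|^2}<\log\frac1{|x|}$. Hence
\begin{equation}\label{e.sy}
s|y|<\frac{2|x|\log(1/|x|)}{1-|x|^2}\le1.
\end{equation}
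In particular $x$ stays away from $1$. Thus $\kappa$ is bounded, and $\phi$ is holomorphic near the closure of $\chi(\D)$.

The critical points of $\phi$ are the roots of $(1-x)^2+sx$. Suppose that one of them, $x_0$, of multiplicity $j\le2$, lies in the closure of $\chi(\D)$. Then $|\phi(x_0)|=1$, since otherwise $x_0=\chi(\phi(x_0))$ would be a regular point. For $x=\chi(w)$ near $x_0$, it follows that
\[ 1-|w|\le|\phi(x)-\phi(x_0)|\le C|x-x_0|^{j+1}\le C|\phi'(x)|^{(j+1)/j}. \]
Away from such points, $|\phi'|$ is bounded below on $\chi(\D)$. Therefore $|\chi'(w)|\le C(1-|w|)^{-2/3}$, and the same bound holds for $\kappa'=2\chi'/(1-\chi)^2$. This bound gives H\"older continuous extensions to $\overline\D$. The formula for $\nu_s$ then follows from the Poisson representation of $\re\kappa$ and the symmetry of $\nu_s$. If $u\in\U$ is not a critical value of $\phi$, a local inverse of $\phi$ continues $\chi$ across $u$. This proves (1).

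Logarithmic differentiation of (\ref{e.Biane}) gives $\theta g=y(1-s\,\theta g)$, that is, $\theta g=y/(1+sy)$. By (\ref{e.sy}), $\re\theta g\le\frac1{2s}$. Each $r\in\{\tau,\bar\tau,s\}$ satisfies $|r-s|<s$, which is equivalent to $\re\frac1r>\frac1{2s}$. Thus, for $0\le t\le1$,
\[ \re\frac1{r\,h_{tr}}=\re\frac1r-t\re\theta g\ge\re\frac1r-\frac1{2s}>0. \]
This inequality persists on $\U\setminus\mathcal Z$, and proves (2).
\end{proof}

\subsection{Proof of the Intertwining Formulas}\label{s.intertwine}

\begin{definition}\label{d.J}
For a power series $h$ and a variable $z$, let $Y_z[h]=\frac12\big(h(z)\vartheta_z+\vartheta_zh(z)\big)$, where $h(z)$ acts by multiplication. For $r\in\C$, let $\Lambda_r(w)=\int_0^wg(z)\frac{dz}z-\frac r2g(w)^2$, and define
\begin{align*}
L_r&=Y_b[h_r]^2-Y_a[h_r]^2,\\
(J_r\phi)(a,b)&=\sqrt{\omega_r'(a)}\sqrt{\omega_r'(b)}\;e^{N(\Lambda_r(a)-\Lambda_r(b))}\,\phi\big(\omega_r(a),\omega_r(b)\big).
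\end{align*}
The square root is the power series with constant term $e^{-r/4}$.
\end{definition}

Both operators act on $\V$. For $J_r$, note that $\delta J_r\delta^{-1}$ is a power series equal to $1$ when $a=b$. For $L_r$, put $v(z)=zh_r(z)$ and $Y_z=Y_z[h_r]=v\partial_z+\frac12v'$. Then $L_r=(Y_b-Y_a)(Y_b+Y_a)$, and
\begin{equation}\label{e.pole}
(Y_b+Y_a)\frac1\delta=\frac{v'(a)+v'(b)}{2\delta}-\frac{v(b)-v(a)}{\delta^2}=\int_0^1\big(t-\tfrac12\big)v''(a+t\delta)\,dt.
\end{equation}
So $L_r$ removes the pole. The equation for $T_r$ in (\ref{e.intertwine}) is solved by
\begin{equation}\label{e.dyson}
T_r=\sum_{n\ge0}\Big(\frac r{2N}\Big)^n\int_{1\ge t_1\ge\dots\ge t_n\ge0}L_{t_1r}\cdots L_{t_nr}\,dt_1\cdots dt_n.
\end{equation}
The inverse $T_r^{-1}$ is given by the same series, with a factor $(-1)^n$ and the product reversed. Both series converge absolutely in each finite-dimensional quotient of $\V$.

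\begin{proof}[Proof of Theorem \ref{t.intertwine}]
The first statement is part of Corollary \ref{c.ratio}. For the second, put $\sigma_a=-1$ and $\sigma_b=1$. In the sums below, $z$ runs over $\{a,b\}$ and all functions are evaluated at $z$.

The relations $v\omega_r'=\omega_r$ and $h_r\,\theta\Lambda_r=g$, with the chain rule, give
\begin{equation}\label{e.J1}
J_r\vartheta_z=\big(Y_z[h_r]+\sigma_zNg\big)J_r.
\end{equation}
Insert this in $H=\sum_z(\vartheta_z+\frac{\sigma_z}N\vartheta_z^2)$. Since $\frac12(\kappa Y_z[h]+Y_z[h]\kappa)=Y_z[\kappa h]$, we get
\begin{equation}\label{e.J2}
J_rH=\Big(D_r+\frac1NL_r\Big)J_r,\qquad D_r=\sum_z\big(Y_z[\kappa h_r]+\sigma_zN(g+g^2)\big).
\end{equation}
Next, $\partial_r\log\omega_r=-\frac12\kappa$ and $\partial_r\log\omega_r'=-\frac12\kappa-\frac12h_r\,\theta\kappa$. Using (\ref{e.J1}) once more,
\[ \partial_rJ_r=\sum_z\Big[-\frac\kappa4-\frac{h_r\,\theta\kappa}4+\frac{\sigma_zN}2g^2-\frac\kappa2\Big(Y_z[h_r]+\sigma_zNg-\frac12\Big)\Big]J_r=-\frac12D_rJ_r. \]
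The last step uses $\kappa=1+2g$ and $Y_z[\kappa h]=\kappa Y_z[h]+\frac12h\,\theta\kappa$. Together with (\ref{e.J2}), this gives
\[ \partial_r(J_re^{rH/2})=\frac1{2N}L_rJ_re^{rH/2}. \]
Now (\ref{e.intertwine}) follows from uniqueness for linear differential equations.
\end{proof}

\subsection{The Gram Kernel}

Define
\begin{equation}\label{e.W0}
m=\frac{\sqrt{\chi'(a)}\sqrt{\chi'(b)}}{\chi(b)-\chi(a)},\qquad
p=\frac{\sqrt{\chi'(a)}\sqrt{\chi'(b)}\sqrt{\chi'(\tilde a)}\sqrt{\chi'(\tilde b)}}{(1-\chi(a)\chi(\tilde b))(1-\chi(\tilde a)\chi(b))},\qquad W_0=m\wt m-p.
\end{equation}
Since $\chi$ is univalent, $m-\delta^{-1}$ is holomorphic on $\D^2$ and $p$ is holomorphic on $\D^4$. Let $V$ be the vector field $\sum_z\kappa(z)\theta_z$, summed over all four variables, and put
\begin{equation}\label{e.P}
\mathcal P=\frac12(Vq)+\frac1{2N}[L_0+\wt L_0,q],
\end{equation}
where $(Vq)$ denotes multiplication by the function $Vq$. The subscript ``diag'' will mean evaluation at $a=b=w$, $\tilde a=\tilde b=\tilde w$.

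\begin{proposition}\label{p.gram}
As formal power series,
\begin{equation}\label{e.gram}
\sum_{k,l\ge1}kl\,\langle\E u^k,\E u^l\rangle_\rho\,w^{k-1}\tilde w^{l-1}
=\Big[(T_\tau-1)(\wt T_{\bar\tau}-1)\,\mathcal P\,T_s^{-1}\wt T_s^{-1}W_0\Big]_{\rm diag}.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{e.F}),
\[ (J_\tau\Psi)(w,w)=\partial_w(I-\omega_\tau(w)U)^{-1}=\sum_{k\ge1}kF_k(U)w^{k-1}, \]
while $(J_0\Psi)(w,w)=\sum_kkU^kw^{k-1}$. Theorem \ref{t.intertwine} gives $e^{-\tau\Delta/2}J_\tau\Psi=J_\tau e^{\tau H/2}\Psi=T_\tau J_0\Psi$. Therefore
\[ \sum_{k\ge1}k\,(\E u^k)\,w^{k-1}=\big[(T_\tau-1)J_0\Psi\big](w,w). \]
The Taylor coefficients of $\kappa$ are real. Taking adjoints of the coefficients in this identity thus replaces $U$ by $U^{-1}$ and $\tau$ by $\bar\tau$. By (\ref{e.carre}), the left side of (\ref{e.gram}) equals
\[ \Big[(T_\tau-1)(\wt T_{\bar\tau}-1)\,J_0\wt J_0\,\tfrac12[H+\wt H,q]\int W\,d\rho_s^N\Big]_{\rm diag}. \]

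The operator $J_0$ is a multiplication, so it commutes with $q$. Also $h_0=1$, so $D_0+\wt D_0$ is $V$ plus a multiplication. Hence (\ref{e.J2}) gives $J_0\wt J_0\frac12[H+\wt H,q]=\mathcal PJ_0\wt J_0$. By (\ref{e.means}) and (\ref{e.intertwine}),
\[ J_0\wt J_0\int W\,d\rho_s^N=T_s^{-1}\wt T_s^{-1}J_s\wt J_s\big(W|_{U=I}\big). \]
Finally, $\Lambda_s=-\log(1-\chi)$, since both sides vanish at $0$ and $\theta$ sends both to $g/h_s$. The exponential factor in $J_s$ therefore cancels $R(\chi(a),\chi(b);I)=\big(\frac{1-\chi(a)}{1-\chi(b)}\big)^N$. By (\ref{e.W}), what remains of $J_s\wt J_s(W|_{U=I})$ is $W_0$.
\end{proof}

On the right side of (\ref{e.gram}), $N$ appears only through a factor $1/N$ attached to each $L$ or $\wt L$. Expand by (\ref{e.dyson}), and collect the terms with $n$ factors $L$ and $\tilde n$ factors $\wt L$. This gives
\begin{equation}\label{e.expand}
kl\,\langle\E u^k,\E u^l\rangle_\rho=\sum_{n,\tilde n\ge1}N^{-n-\tilde n}\,[w^{k-1}\tilde w^{l-1}]\,\Gamma_{n,\tilde n}(w,\tilde w),
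\end{equation}
where the brackets extract a Taylor coefficient and $\Gamma_{n,\tilde n}$ does not depend on $N$.

To describe $\Gamma_{n,\tilde n}$, call a product of operators $L_r$ with $r\in\mathcal I$ a \emph{word}. Then $\Gamma_{n,\tilde n}$ is a finite sum of integrals of terms
\begin{equation}\label{e.term}
\big[B\wt B\,\mathcal M\,A\wt A\,W_0\big]_{\rm diag},\qquad \mathcal M\in\big\{(Vq),\ [L_0,q],\ [\wt L_0,q]\big\}.
\end{equation}
Here $A,B$ are words, and $\wt A,\wt B$ are (possibly different) words in the second pair of variables. The simplex in (\ref{e.dyson}) has volume $1/n!$, and $\sum_{i+j\in\{n-1,n\}}1/(i!j!)\le C^n/n!$. So the total mass of the measures in these integrals is at most
\begin{equation}\label{e.mass}
\frac{C^{n+\tilde n}}{n!\,\tilde n!}.
\end{equation}
Each term (\ref{e.term}) is holomorphic on $\D^2$, by Lemma \ref{l.chi}, by (\ref{e.pole}), and because $q$ and $Vq$ are divisible by $\delta\tilde\delta$.

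\section{Limit Theorems}\label{s.limits}

We now bound the kernels $\Gamma_{n,\tilde n}$ on circles adapted to the degree. Summing these bounds proves Theorem \ref{t.main}, and a scaling limit on the same circles proves Theorem \ref{t.cross}.

\subsection{Kernel Estimates}

\begin{proposition}\label{p.bound}
Let $n,\tilde n\ge1$ and $1\le K\le\wt K$. If $|w|=e^{-n/K}$ and $|\tilde w|=e^{-\tilde n/\wt K}$, then
\begin{equation}\label{e.bound}
|\Gamma_{n,\tilde n}(w,\tilde w)|\le\frac{(CK^2)^n}{n!}\,\frac{(C\wt K^2)^{\tilde n}}{\tilde n!}\,\frac{K^{1/3}\wt K^{2/3}}{|1-w\tilde w|^2}.
\end{equation}
The contribution of the terms (\ref{e.term}) in which $\mathcal M$ is a commutator satisfies this bound without the factor $K^{1/3}\wt K^{2/3}$.
\end{proposition}

\begin{proof}
\emph{Step 1: nested domains.} For $0\le j\le n$, let
\[ \OO_j=\{we^\zeta:\ |\zeta|\le(n-j)/(2K)\}, \]
and define $\wt\OO_j$ likewise from $\tilde w,\tilde n,\wt K$. In the coordinate $\zeta$, the operator $\vartheta$ is $\partial_\zeta+\frac12$. Lemma \ref{l.chi}(2) and two Cauchy estimates on discs of radius $1/(4K)$ give
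\begin{equation}\label{e.cauchy}
\sup_{\OO_{j+1}^2}|L_r\phi|\le CK^2\sup_{\OO_j^2}|\phi|
\end{equation}
for $r\in\mathcal I$ and holomorphic $\phi$. For $a,b\in\OO_0$ we have
\begin{equation}\label{e.geom}
|a|\le e^{-1/(2K)},\qquad |\delta|\le n/K.
\end{equation}

The hyperbolic diameter of $\OO_0$ in $\D$ is bounded by an absolute constant. Indeed, $\OO_0$ is the image under $\exp$ of a disc in the left half-plane whose radius is half the distance from its center to the boundary, and $\exp$ does not increase hyperbolic distances. The same holds for the set of products $a\tilde a$ with $a\in\OO_0$ and $\tilde a\in\wt\OO_0$. Thus $|a\tilde a-w\tilde w|\le C(1-|a\tilde a|)$. Writing $d=|1-w\tilde w|$, we conclude that
\begin{equation}\label{e.d}
|1-a\tilde a|\ge cd,\qquad |1-b\tilde b|\ge cd,\qquad d\ge c/K
\end{equation}
on $\OO_0^2\times\wt\OO_0^2$.

\emph{Step 2: words applied to $W_0$.} We claim that, if $A$ and $\wt A$ have lengths $j\le n$ and $\tilde\jmath\le\tilde n$, then
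\begin{equation}\label{e.words}
|\delta\tilde\delta\,A\wt AW_0|\le C^{n+\tilde n}K^{2j}\wt K^{2\tilde\jmath}\qquad\text{on }\OO_j^2\times\wt\OO_{\tilde\jmath}^2.
\end{equation}

By the Koebe distortion theorem, the quantities $|\chi'(a)|$, $|\chi'(b)|$ and $|\chi(b)-\chi(a)|/|\delta|$ are comparable whenever $a$ and $b$ are at bounded hyperbolic distance. For such pairs $|\delta m|\le C$, and so $|m-\delta^{-1}|\le C/|\delta|$. If $|\delta|<\frac12(1-|a|)$, we apply the maximum principle in $b$ on the disc of that radius about $a$. In either case we obtain, on $\OO_0^2$,
\[ |m-\delta^{-1}|\le\frac C{1-|a|}\le CK. \]
The function $v$ in (\ref{e.pole}) is bounded on $\D$, so $|v''|\le CK^2$ on the disc $|z|\le e^{-1/(2K)}$. One more Cauchy estimate gives $|L_r\delta^{-1}|\le CK^3$ on $\OO_1^2$. With (\ref{e.cauchy}), these bounds yield $|Am|\le C^jK^{2j+1}$ on $\OO_j^2$ for $j\ge1$. By (\ref{e.geom}), $|\delta Am|\le C^nK^{2j}$ there, and this holds for $j=0$ as well. This proves (\ref{e.words}) for the term $m\wt m$.

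For $p$, use the Schwarz--Pick inequality $|\chi'(z)|\le(1-|\chi(z)|^2)/(1-|z|^2)$, together with $|1-xy|^2\ge(1-|x|^2)(1-|y|^2)$. They give
\[ |p|\le\prod_{z\in\{a,b,\tilde a,\tilde b\}}(1-|z|^2)^{-1/2}\le CK\wt K\qquad\text{on }\OO_0^2\times\wt\OO_0^2. \]
Now (\ref{e.cauchy}) and (\ref{e.geom}) complete the proof of (\ref{e.words}).

\emph{Step 3: the remaining operators.} We have
\begin{equation}\label{e.Vq}
\frac{Vq}{\delta\tilde\delta}=VG+G\left(\frac{b\kappa(b)-a\kappa(a)}{b-a}+\frac{\tilde b\kappa(\tilde b)-\tilde a\kappa(\tilde a)}{\tilde b-\tilde a}\right).
\end{equation}
By Lemma \ref{l.chi}(1), (\ref{e.geom}) and (\ref{e.d}), on $\OO_0^2\times\wt\OO_0^2$ we get
\[ \Big|\frac q{\delta\tilde\delta}\Big|\le\frac C{d^2},\qquad
\Big|\frac{Vq}{\delta\tilde\delta}\Big|\le\frac C{d^3}+\frac{C\wt K^{2/3}}{d^2}\le\frac{CK^{1/3}\wt K^{2/3}}{d^2}. \]
Write out the commutators in (\ref{e.term}). Each resulting expression applies words to $W_0$, multiplies by $q$ or $Vq$, and then applies further words. After the multiplication we have a holomorphic function, which is bounded using (\ref{e.words}) and the last display. The further words are estimated by (\ref{e.cauchy}). There are $n$ and $\tilde n$ operators in all, so we end at $\OO_n=\{w\}$ and $\wt\OO_{\tilde n}=\{\tilde w\}$.

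Thus (\ref{e.term}) is at most $C^{n+\tilde n}K^{2n}\wt K^{2\tilde n}d^{-2}$ in modulus, with an extra factor $K^{1/3}\wt K^{2/3}$ if $\mathcal M=(Vq)$. Multiplying by (\ref{e.mass}) finishes the proof.
\end{proof}

\subsection{Proof of the Main Theorem}\label{s.main}

\begin{proof}[Proof of Theorem \ref{t.main}]
For $C\ge1$ and $x\ge0$ we have $C(e^x-1)\le e^{Cx}-1$, so constant prefactors can be absorbed into $C_0$. By the remarks after (\ref{e.E}), we may therefore assume that $\hat f(k)=0$ for $k\le0$. Write $f=\sum_{j\ge0}f^{(j)}$, where $f^{(j)}$ contains the frequencies $2^{j-1}<k\le2^j$.

Fix $i\le j$, and put $K=2^i$ and $\wt K=2^j$. Define
\[ \phi(w)=\sum_{K/2<k\le K}\frac{\hat f(k)}kw^{1-k},\qquad \psi(\tilde w)=\sum_{\wt K/2<l\le\wt K}\frac{\overline{\hat f(l)}}l\tilde w^{1-l}. \]
By (\ref{e.expand}) and Cauchy's formula,
\[ \langle\E f^{(i)},\E f^{(j)}\rangle_\rho=\sum_{n,\tilde n\ge1}N^{-n-\tilde n}\iint\phi(w)\,\Gamma_{n,\tilde n}(w,\tilde w)\,\psi(\tilde w), \]
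where each double integral is the average over $|w|=e^{-n/K}$ and $|\tilde w|=e^{-\tilde n/\wt K}$. On these circles, the $L^2$-norms of $\phi$ and $\psi$ are at most $2e^n\|f^{(i)}\|_2/K$ and $2e^{\tilde n}\|f^{(j)}\|_2/\wt K$. The average of $|1-w\tilde w|^{-2}$ in either variable is $(1-|w\tilde w|^2)^{-1}\le CK$. Schur's test and Proposition \ref{p.bound} therefore bound the double integral by
\[ \frac{(CK^2)^n}{n!}\,\frac{(C\wt K^2)^{\tilde n}}{\tilde n!}\,\Big(\frac K{\wt K}\Big)^{1/3}\|f^{(i)}\|_2\|f^{(j)}\|_2. \]
Summing over $n,\tilde n\ge1$, we obtain
\[ |\langle\E f^{(i)},\E f^{(j)}\rangle_\rho|\le2^{-|i-j|/3}x_ix_j,\qquad x_j=\big(e^{C4^j/N}-1\big)\|f^{(j)}\|_2. \]
Hence $\|\E f\|_\rho^2\le C\sum_jx_j^2$. Every frequency $k$ of $f^{(j)}$ satisfies $4^j\le4k^2$, so (\ref{e.main}) follows.
\end{proof}

\subsection{The Scaling Limit at Degree $\sqrt N$}\label{s.cross}

\begin{proof}[Proof of Theorem \ref{t.cross}]
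By Lemma \ref{l.chi}, the function $\tau h_\tau$ is bounded and has positive real part $\nu_s$-almost everywhere. The stated properties of $\Theta$ follow at once from (\ref{e.Theta}).

To prove (\ref{e.cross}), we may take $k>0$. Put $\lambda=k^2/N$, and write $\ell=n+\tilde n$. By (\ref{e.expand}),
\begin{equation}\label{e.series}
\|\E u^k\|_\rho^2=\sum_{n,\tilde n\ge1}\lambda^{\ell}\gamma_{n,\tilde n}(k),\qquad \gamma_{n,\tilde n}(k)=k^{-2-2\ell}\,[w^{k-1}\tilde w^{k-1}]\Gamma_{n,\tilde n}.
\end{equation}
The argument of Section \ref{s.main}, with $K=\wt K=k$, gives
\begin{equation}\label{e.dom}
|\gamma_{n,\tilde n}(k)|\le\frac{C^{\ell}}{n!\,\tilde n!}.
\end{equation}
We will show that, for fixed $n$ and $\tilde n$,
\begin{equation}\label{e.gamma}
\lim_{k\to\infty}\gamma_{n,\tilde n}(k)=\frac1{n!\,\tilde n!}\int_\U(\tau h_\tau)^n\,\overline{(\tau h_\tau)}^{\,\tilde n}\,d\nu_s\int_{-1/2}^{1/2}y^\ell\,dy.
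\end{equation}
Inserting these limits in the series (\ref{e.series}) produces $\Theta(\lambda)$. So (\ref{e.dom}) and (\ref{e.gamma}) give $\|\E u^k\|_\rho^2=\Theta(\lambda)+o(\lambda^2)$ as $k\to\infty$, uniformly for bounded $\lambda$. Since $\Theta(\lambda)/\lambda^2$ is bounded away from zero on bounded intervals, this proves the theorem.

Set $w=ue^{-n/k}$ and $\tilde w=\bar ue^{-(\tilde n+i\eta)/k}$, with $u\in\U$, and let $\zeta=\ell+i\eta$. Cauchy's formula becomes
\begin{equation}\label{e.gint}
\gamma_{n,\tilde n}(k)=\int_\U\int_{-\pi k}^{\pi k}e^{(1-1/k)\zeta}\,k^{-3-2\ell}\,\Gamma_{n,\tilde n}(w,\tilde w)\,\frac{d\eta}{2\pi}\,du.
\end{equation}
Here $|1-w\tilde w|\ge c(1+|\eta|)/k$. By Proposition \ref{p.bound}, the integrand is $O((1+\eta^2)^{-1})$ uniformly in $k$ and $u$, and the commutator terms are smaller by a factor $1/k$. It remains to find the pointwise limit of the terms with $\mathcal M=(Vq)$, for fixed $\eta$ and fixed $u$ with $u,\bar u\notin\mathcal Z$.

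Introduce local coordinates by
\[ a=ue^{-\alpha/k},\quad b=ue^{-\beta/k},\quad \tilde a=\bar ue^{-\tilde\alpha/k},\quad \tilde b=\bar ue^{-\tilde\beta/k}. \]
The sets $\OO_j$ and $\wt\OO_j$ become fixed compact discs in the right half-plane. Locally uniformly in these coordinates,
\[ k^{-2}G\to G_0=\frac1{(\alpha+\tilde\alpha)(\beta+\tilde\beta)}. \]
Since $\kappa$ is holomorphic near $u$ and $\bar u$, formula (\ref{e.Vq}) then gives
\begin{equation}\label{e.Vlimit}
k^{-3}\frac{Vq}{2\delta\tilde\delta}\to-\re\kappa(u)\,(\partial_\alpha+\partial_\beta)G_0.
\end{equation}
Put $\Box=\partial_\beta^2-\partial_\alpha^2$. The coefficients of $k^{-2}L_r$ converge to those of $h_r(u)^2\Box$, locally uniformly and uniformly in $r\in\mathcal I$. Likewise $k^{-2}\wt L_{\bar r}\to\overline{h_r(u)}^{\,2}\,\wt\Box$.

If $\re\kappa(u)=0$, then (\ref{e.Vlimit}), (\ref{e.words}) and (\ref{e.cauchy}) show that $k^{-3-2\ell}\Gamma_{n,\tilde n}\to0$.

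If $\re\kappa(u)>0$, then $|\chi(u)|<1$. In this case $m-\delta^{-1}$, $\wt m-\tilde\delta^{-1}$, $p$ and the functions $h_r$ are holomorphic and bounded in a fixed neighborhood of $(u,u,\bar u,\bar u)$. Using (\ref{e.pole}), we get $\delta\tilde\delta A\wt AW_0=O(1)$. Comparison with (\ref{e.words}) shows that the term is negligible unless $A$ and $\wt A$ are both empty. When they are, $\delta\tilde\delta W_0\to1$.

Thus only the factors from $T_\tau$ and $\wt T_{\bar\tau}$ survive. Their limits commute, and $\int_0^\tau h_r^2\,dr=\tau h_\tau$ by (\ref{e.omega}). In both cases, then,
\begin{equation}\label{e.Glimit}
k^{-3-2\ell}\,\Gamma_{n,\tilde n}\to\re\kappa(u)\,\frac{(\tau h_\tau(u))^n\,\overline{(\tau h_\tau(u))}^{\,\tilde n}}{2^\ell\,n!\,\tilde n!}\;\Box^n\wt\Box^{\tilde n}(-\partial_\alpha-\partial_\beta)G_0,
\end{equation}
evaluated where $\alpha+\tilde\alpha=\beta+\tilde\beta=\zeta$.

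Write $G_0=\int_0^\infty\!\int_0^\infty e^{-\xi_1(\alpha+\tilde\alpha)-\xi_2(\beta+\tilde\beta)}\,d\xi_1d\xi_2$, and substitute $\xi_1=\xi(\frac12-y)$ and $\xi_2=\xi(\frac12+y)$. The derivative of $G_0$ in (\ref{e.Glimit}) equals
\[ \int_0^\infty\!\!\int_0^\infty(\xi_2^2-\xi_1^2)^\ell(\xi_1+\xi_2)e^{-(\xi_1+\xi_2)\zeta}\,d\xi_1d\xi_2
=2^\ell\,\frac{(2\ell+2)!}{\zeta^{2\ell+3}}\int_{-1/2}^{1/2}y^\ell\,dy. \]
By Laplace inversion, $\int_{-\infty}^\infty e^\zeta(2\ell+2)!\,\zeta^{-2\ell-3}\frac{d\eta}{2\pi}=1$. Since $\re\kappa(u)\,du=\nu_s(du)$, dominated convergence in (\ref{e.gint}) gives (\ref{e.gamma}).
\end{proof}

\section{The Transform Beyond Laurent Polynomials}\label{s.beyond}

The three remaining theorems now follow from Theorems \ref{t.main} and \ref{t.cross} and Lemma \ref{l.density}.

\subsection{Square-Integrable Functions}

\begin{proof}[Proof of Theorem \ref{t.L2}]
Split $f=S_Kf+(f-S_Kf)$. Apply Theorem \ref{t.main} to the first part, and unitarity and Lemma \ref{l.density} to the second. If $K\le M\sqrt N$, this gives
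\begin{equation}\label{e.split}
\|\B f_N-[\G S_Kf]_N\|_\mu^2\le C_M\sum_{|k|\le K}\min\Big(1,\frac{k^4}{N^2}\Big)|\hat f(k)|^2+C\sum_{|k|>K}|\hat f(k)|^2,
\end{equation}
where $C_M$ also depends on $M$. Dominated convergence gives sufficiency in (1), and sufficiency in (2) is immediate. The estimate in (3) follows from $\min(1,k^4/N^2)\le(k^2/N)^\alpha$.

For the converses, let $\mathcal R_N$ be the bounded operator $f\mapsto\B f_N-[\G S_{K_N}f]_N$ defined on $L^2(\U)$. Suppose that $\lambda>0$ and that $K_N\ge\sqrt{\lambda N}$ along a subsequence. With $k=\lfloor\sqrt{\lambda N}\rfloor$, Theorem \ref{t.cross} gives $\|\mathcal R_Nu^k\|_\mu^2\to\Theta(\lambda)>0$ along that subsequence. This proves necessity in (2).

If $K_N/\sqrt N$ is unbounded, then every $\lambda$ can be used, so $\sup_N\|\mathcal R_N\|=\infty$. The uniform boundedness principle provides $f\in L^2(\U)$ with $\sup_N\|\mathcal R_Nf\|_\mu=\infty$. This proves necessity in (1).

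Finally, take $k=\lfloor\sqrt N\rfloor$, so that $\|u^k\|_{H^\alpha}^2\sim N^\alpha$. The squared error for $u^k$ is $1$ if the cutoff is below $k$, and $\Theta(1)+o(1)$ otherwise. This proves the last statement of (3).
\end{proof}

\subsection{Holomorphic Functions on $\C^*$}

\begin{proof}[Proof of Theorem \ref{t.entire}]
For $k,j\ge0$, the coefficient of $z^j$ in $F_k$ is $[w^k]\,\omega_\tau^j$. It vanishes for $j>k$, and is at most $C^k$ in modulus by Cauchy's estimate. The inverse matrix has the same form, with $\omega_\tau$ replaced by its local inverse at $0$, and it satisfies a bound of the same kind. Both matrices therefore preserve Gaussian decay, and all the sums involved converge absolutely. Negative powers are symmetric. Hence $\G$ is a bijection of $\mathscr A$.

Let $f\in\mathscr A$. As $K\to\infty$, we have $[\G S_Kf]_N\to[\G f]_N$ pointwise on $\GL_N$, and $\B[S_Kf]_N\to\B f_N$ in norm. By Fatou's lemma along a subsequence, (\ref{e.main}) holds for $f$. Its right side is at most
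\begin{equation}\label{e.smooth}
\frac{C_0^2}{N^2}\sum_kk^4e^{2C_0k^2/N}|\hat f(k)|^2,
\end{equation}
and this sum is bounded for large $N$. This is the first estimate in (\ref{e.DHK}). The second follows by unitarity from the first, applied to $\G^{-1}f$.

Conversely, suppose that $F$ is holomorphic on $\C^*$ and that $\|F_N\|_\mu<\infty$ for some $N$. The orthogonal splitting $\mathfrak u_N=i\mathbb RI\oplus\mathfrak{su}_N$ splits (\ref{e.A}) into two commuting operators. Thus $\mu^N_{s,\tau}$ is the law of $e^\zeta Z_0$, where $\zeta$ is a Gaussian variable in $\C$ independent of $Z_0$. The variable $\zeta$ is nondegenerate because $|\tau-s|<s$.

By Fubini's theorem, we can fix a value of $Z_0$ such that $\zeta\mapsto F(e^\zeta Z_0)$ is square-integrable for the law of $\zeta$. If $z_0$ is an eigenvalue of $Z_0$, the same is true of the entire function $F(e^\zeta z_0)$. The sub-mean value inequality now gives $|F(e^\zeta z_0)|\le Me^{M|\zeta|^2}$ for some $M$. Cauchy's estimate on the circle $|z|=|z_0|e^{k/(2M)}$ yields $\hat F(k)=O(|z_0|^{-k}e^{-k^2/(4M)})$. Hence $F\in\mathscr A$.
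\end{proof}

\subsection{Real-Analytic Functions and the Spectrum}

\begin{proof}[Proof of Theorem \ref{t.analytic}]
Let $K=\lceil\varepsilon N/(4C_0)\rceil$. Then $1\le K\le N$, and
\begin{equation}\label{e.K}
2C_0k^2/N\le\varepsilon|k|/2+2C_0\qquad\text{for }|k|\le K.
\end{equation}
Write $\|\cdot\|$ for the operator norm, and put $X(Z)=\sum_{|k|\le K}\|F_k(Z)\|\ge1$. Since $\|\B[u^k]_N\|_\mu=1$, Theorem \ref{t.main} gives $\|[F_k]_N\|_\mu\le e^{C_0k^2/N}$. Using $\|A\|^2\le N\tr(AA^*)$ and (\ref{e.K}), we obtain
\begin{equation}\label{e.X}
\int X^2\,d\mu^N_{s,\tau}\le CN^3e^{\varepsilon K/2}.
\end{equation}

Consider the two matrix-valued functions
\[ w\mapsto\big(I-\omega_\tau(w)Z^{\pm1}\big)\sum_{k=0}^KF_{\pm k}(Z)w^k-I. \]
They are holomorphic on $\D$, and vanish to order $K+1$ at $0$ by (\ref{e.F}). Since $\omega_\tau$ is bounded and $Z^{\pm1}=e^{\tau/2}F_{\pm1}(Z)$, their norms are at most $C_1X^2$ for a constant $C_1\ge1$. By the Schwarz lemma, their norms are at most $C_1X^2e^{-\varepsilon K}$ for $|w|\le e^{-\varepsilon}$. Define
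\[ \Omega_{N,\varepsilon}=\{Z\in\GL_N:\ 2C_1X(Z)^2\le e^{\varepsilon K}\}. \]
Markov's inequality and (\ref{e.X}) give (\ref{e.outlier}).

For $Z\in\Omega_{N,\varepsilon}$ and $|w|\le e^{-\varepsilon}$, the matrices $I-\omega_\tau(w)Z^{\pm1}$ are invertible, and their inverses have norm at most $2X\le2e^{\varepsilon K/2}$. So the spectrum of $Z$ lies in $\Sigma_\varepsilon$, and Cauchy's estimate in (\ref{e.F}) gives
\begin{equation}\label{e.tail}
\|F_k(Z)\|\le2e^{\varepsilon K/2}e^{\varepsilon|k|},\qquad k\in\Z.
\end{equation}
In the same way, $F_k(z)=O(e^{\varepsilon|k|})$ locally uniformly for $z\in\Sigma_\varepsilon$.

Now suppose that $\hat f(k)=O(e^{-2\varepsilon|k|})$. Then $\G f$ converges locally uniformly on $\Sigma_\varepsilon$, and $[\G f]_N(Z)=\sum\hat f(k)F_k(Z)$ on $\Omega_{N,\varepsilon}$. By (\ref{e.smooth}) and (\ref{e.K}), the squared error for $S_Kf$ is $O(N^{-2})$. The frequencies $|k|>K$ contribute $O(e^{-2\varepsilon K})$ to $\B f_N$ in norm. By (\ref{e.tail}), they contribute $O(e^{-\varepsilon K/2})$ to $[\G f]_N$, uniformly on $\Omega_{N,\varepsilon}$. Both quantities are exponentially small in $N$, which completes the proof.
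\end{proof}

\begin{thebibliography}{99}

\bibitem{BCC} M. Banna, M. Capitaine and G. C\'ebron, Strong convergence of multiplicative Brownian motions on the general linear group. arXiv:2507.13922.

\bibitem{Biane} P. Biane, Segal--Bargmann transform, functional calculus on matrix spaces and the theory of semi-circular and circular systems. \emph{J. Funct. Anal.} 144 (1997), 232--286.

\bibitem{BH} P. Bourgade and J. Huang, Loop equations characterize random matrix statistics. arXiv:2607.07617.

\bibitem{Cebron} G. C\'ebron, Free convolution operators and free Hall transform. \emph{J. Funct. Anal.} 265 (2013). arXiv:1304.1713.

\bibitem{Chan} A. Z. Chan, The Segal--Bargmann transform on classical matrix Lie groups. arXiv:1809.08465.

\bibitem{DH} B. K. Driver and B. C. Hall, Yang--Mills theory and the Segal--Bargmann transform. \emph{Comm. Math. Phys.} 201 (1999), 249--290.

\bibitem{DHK} B. K. Driver, B. C. Hall and T. Kemp, The large-$N$ limit of the Segal--Bargmann transform on $\U_N$. \emph{J. Funct. Anal.} 265 (2013). arXiv:1305.2406.

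\bibitem{DHK2} B. K. Driver, B. C. Hall and T. Kemp, The complex-time Segal--Bargmann transform. arXiv:1610.00090.

\bibitem{FKLZ} P. J. Forrester, M. Kieburg, S.-H. Li and J. Zhang, Dip-ramp-plateau for Dyson Brownian motion from the identity on $U(N)$. arXiv:2206.14950.

\bibitem{Grela} J. Grela, Diffusion method in random matrix theory. arXiv:1506.05927.

\bibitem{Hall} B. C. Hall, The Segal--Bargmann ``coherent state'' transform for compact Lie groups. \emph{J. Funct. Anal.} 122 (1994), 103--151.

\bibitem{HHbrown} B. C. Hall and C.-W. Ho, The Brown measure of a family of free multiplicative Brownian motions. arXiv:2104.07859.

\bibitem{HHheat} B. C. Hall and C.-W. Ho, The heat flow conjecture for polynomials and random matrices. arXiv:2202.09660.

\bibitem{HHspec} B. C. Hall and C.-W. Ho, Spectral results for free random variables. arXiv:2510.03382.

\bibitem{HK} B. C. Hall and T. Kemp, Brown measure support and the free multiplicative Brownian motion. arXiv:1810.00153.

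\bibitem{Hallnas} M. Halln\"as, A basis for the polynomial eigenfunctions of deformed Calogero--Moser--Sutherland operators. arXiv:0712.1496.

\bibitem{Ho} C.-W. Ho, The two-parameter free unitary Segal--Bargmann transform and its Biane--Gross--Malliavin identification. arXiv:1601.03182.

\bibitem{KPSS} C. Kristjansen, J. Plefka, G. W. Semenoff and M. Staudacher, A new double-scaling limit of $\mathcal N=4$ super Yang--Mills theory and pp-wave strings. \emph{Nuclear Phys. B} 643 (2002), 3--30.

\end{thebibliography}

\end{document}
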